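\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\GP}{\Game\mathbf{\Pi}^0_3}
\newcommand{\GS}{\Game\mathbf{\Sigma}^0_3}
\newcommand{\Win}{\mathrm{Win}}

\begin{document}

\title[The compactification problem]{The compactification problem for Polish transformation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a continuous action of a Polish group on a Polish space embeds into an action on a compact space. This happens exactly when one of the players wins a certain infinite game with an $F_{\sigma\delta}$ winning set. No descriptively simpler criterion exists: for every Polish group $G$ that is not locally compact, the compactifiable Polish $G$-spaces form a complete $\Game\mathbf{\Pi}^0_3$ set. In particular, this set lies outside the $\sigma$-algebra generated by the analytic sets. Smirnov's property of having no non-trivial equivariant compactification is complete for the dual class, already for actions of $\mathbb Z^{\mathbb N}$.
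\end{abstract}

\maketitle

\section{Introduction}

A Tychonoff space $X$ with a continuous action of a topological group $G$ is {\em compactifiable} if it is equivariantly homeomorphic to a subspace of a compact $G$-space. The compactification problem goes back to de Vries \cite{dV75} and Smirnov (see \cite{Me07}). It asks which $G$-spaces are compactifiable and, more generally, which pairs of subsets of $X$ stay apart in the universal equivariant compactification $\alpha_G(X)$.

For locally compact groups the answer is known. Every action is compactifiable \cite{dV78}, and the pairs of sets that stay apart are described by Megrelishvili in \cite{Me23}. For other groups there are sufficient conditions, such as the existence of an invariant metric \cite{LdV}, and $\alpha_G(X)$ has been computed for separably categorical metric structures \cite{IM}.

There are also counterexamples. The first was Megrelishvili's metric fan \cite{Me88}. Megrelishvili and Scarr \cite{MS} showed that every Polish group which is not locally compact has a non-compactifiable action. Pestov \cite{Pe} answered a question of Smirnov by attaching fans recursively until $\alpha_G(X)$ becomes a single point. One might hope that failure always comes from a recognizable configuration of this kind, or that success is always certified by some structure like an invariant metric.

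Here we give a necessary and sufficient condition for Polish $G$ and $X$, and show that its complexity cannot be lowered. The condition uses a game $\Gamma(A,B)$, defined in Section \ref{s:game}. One player, Challenger, shrinks open sets towards points of his choice. The other, Defender, must eventually stop each such process. Challenger tries to travel from $A$ to $B$, using every stopped process at most once.

\begin{theorem}\label{t:game}
Let a Polish group $G$ act continuously on a Polish space $X$. Two sets $A,B\subseteq X$ have images with disjoint closures in $\alpha_G(X)$ if and only if Defender has a winning strategy in $\Gamma(A,B)$.
\end{theorem}

With a short opening added, the same game decides whether $X$ is compactifiable. The sets definable by games of this kind form the pointclass $\GP$, recalled in Section \ref{s:prelim}. Denote by $\mathcal F_G(Z)$ the standard Borel space of non-empty closed invariant subsets of a Polish $G$-space $Z$.

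\begin{theorem}\label{t:main}
Let $G$ be a Polish group. For every Polish $G$-space $Z$, the set
\[\{X\in\mathcal F_G(Z)\colon X\mbox{ is compactifiable}\}\]
belongs to $\GP$. If $G$ is not locally compact, there is a $Z$ for which this set is $\GP$-complete.
\end{theorem}

Thus the compactification problem for a Polish group is either trivial or exactly as hard as finding the winner of an arbitrary $F_{\sigma\delta}$ game. This disposes of both hopes mentioned above. A criterion asking for countably many data subject to a Borel condition would define an analytic set, and a criterion forbidding such data would define a coanalytic set. No countable Boolean combination of such criteria can characterize compactifiability.

The phenomenon found by Pestov has the same complexity.

\begin{theorem}\label{t:smirnov}
For every Polish group $H$ and Polish $H$-space $Z$, the set of $X\in\mathcal F_H(Z)$ such that $\alpha_H(X)$ is a singleton belongs to $\GS$. If $H=G^{\N}$, where $G$ is Polish and not locally compact, there is a $Z$ for which this set is $\GS$-complete.
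\end{theorem}

This applies to $\Z^{\N}$ and $\R^{\N}$. In particular, both the group and the space in Smirnov's problem can be Polish, as asked in \cite[6.2]{Pe}.

The examples behind the last two theorems are built as follows. We take a countable forest which records attempts to sweep out the Cantor set by clopen sets, and put a free orbit at the end of every branch. These orbits are approached by further orbits, each of which passes near two places of the forest. As in Megrelishvili's fan, a function that extends over $\alpha_G(X)$ changes little near a limit point, by continuity, and changes little between those two places, by uniformity along the action. A winning strategy of one player strings such small changes into a path between two fixed points. A winning strategy of the other produces an invariant clopen set separating them.

\section{Uniform functions and infinite games}\label{s:prelim}

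\subsection{}
A bounded continuous function $F\colon X\to\R$ is {\em $\pi$-uniform} if
\[\sup_{x\in X}\abs{F(vx)-F(x)}\to 0\quad\mbox{as }v\to e.\]
These are precisely the functions that factor continuously through $\alpha_G(X)$; see \cite[Sect.~2]{Pe} or \cite{Me07}. Call $A,B\subseteq X$ {\em separated} if some $\pi$-uniform function equals $0$ on $A$ and $1$ on $B$. This means that their images in $\alpha_G(X)$ have disjoint closures. The space $X$ is compactifiable if and only if every point is separated from the complement of each of its neighbourhoods.

A symmetric set $E\subseteq X^2$ will be called {\em wide} if it is a neighbourhood of the diagonal and contains all pairs $(x,vx)$ with $x\in X$ and $v$ in some neighbourhood of $e$. A {\em chain} from $A$ to $B$ is a sequence $x_0,\ldots,x_s$ in $X$, $s\geq 0$, with $x_0\in A$ and $x_s\in B$. Its {\em steps} are the pairs $(x_{i-1},x_i)$. The next lemma is a variant of a standard way of generating uniformities (cf.\ \cite{RD}).

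\begin{lemma}\label{l:chain}
Let $E_1,E_2,\ldots$ be wide sets. Suppose there is no chain from $A$ to $B$ whose steps belong to sets $E_j$ with pairwise distinct indices $j$. Then $A$ and $B$ are separated.
\end{lemma}

\begin{proof}
Passing to intersections, assume that the $E_j$ decrease. Consider all chains from $A$ to $x$, together with indices $j_i$ such that the $i$-th step lies in $E_{j_i}$. Let $F(x)$ be the infimum of $1$ and of the corresponding sums $\sum_i 1/j_i$. Then $\abs{F(x)-F(y)}\leq 1/j$ for $(x,y)\in E_j$. So $F$ is continuous and $\pi$-uniform, and it vanishes on $A$.

Suppose $F(x)<1$ for some $x\in B$. Take a chain with sum less than $1$ and list its steps in the order of non-decreasing index. If the $k$-th step in this list has index $j$, then $k/j<1$, so the step belongs to $E_k$. This contradicts the hypothesis.
\end{proof}

\subsection{}
A {\em code} is a family $z=(z_{j,k})_{j,k\geq 1}$ of sets of finite sequences of natural numbers. The codes form a Cantor space. In the game with code $z$, Challenger and Defender alternately play natural numbers. Challenger wins if there is a $j$ such that, for every $k$, some initial segment of the play is in $z_{j,k}$. So Defender's winning set is a general $F_{\sigma\delta}$, or $\mathbf\Pi^0_3$, set. By a theorem of Davis \cite{Da}, in every such game one of the players has a winning strategy. Let $\Win$ be the set of codes for which Defender has one.

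A subset $S$ of a standard Borel space belongs to $\GP$ if it is the preimage of $\Win$ under a Borel map. It is {\em $\GP$-complete} if, in addition, $\Win$ is the preimage of $S$ under a Borel map. Taking complements, one gets the class $\GS$ and its complete sets.

The following facts serve only to interpret the results; see \cite[Sect.~6D]{Mo} and \cite{Bu}. The two classes are distinct, and both are contained in $\mathbf\Delta^1_2$. Both contain the smallest $\sigma$-algebra which includes the Borel sets and is closed under the Souslin operation. A complete set therefore lies outside this $\sigma$-algebra.

The space $\mathcal F_G(Z)$ carries the Effros Borel structure, generated by the sets $\{X\colon X\cap O\neq\emptyset\}$ with $O\subseteq Z$ open \cite[12.C]{Ke}.

From now on, $G$ is a Polish group, and $V_1\supseteq V_2\supseteq\cdots$ is a base of symmetric open neighbourhoods of $e$.

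\section{The separation game}\label{s:game}

\subsection{}
Fix a Polish $G$-space $Z$ with a complete metric and a countable base $\mathcal B$. Let $X\in\mathcal F_G(Z)$ and $A,B\subseteq Z$. For Theorem \ref{t:game} one may take $Z=X$. Chains and separation will always refer to $X$ and to the traces of $A$ and $B$ on it.

A {\em thread} is a finite or infinite sequence $U_1,U_2,\ldots$ of members of $\mathcal B$ meeting $X$, such that $\overline{U_{i+1}}\subseteq U_i$ and $\operatorname{diam}U_i\leq 2^{-i}$. Every infinite thread shrinks to a point of $X$, and every point of $X$ arises in this way. Given a thread $t=(U_1,\ldots,U_n)$, $n\geq1$, call a pair $(x,y)\in X^2$ a {\em $t$-step} if
\[x,y\in U_n\quad\mbox{or}\quad y\in V_nx.\]
A $t$-step is also a $t'$-step for each non-empty initial segment $t'$ of $t$.

In the game $\Gamma(A,B)$, Challenger builds threads numbered $j=1,2,\ldots$, all initially empty. In each round he either passes or lengthens one of the threads by one set. Defender may then {\em freeze} that thread, unless he has done so before. This means that its current state is recorded as $t_j$. Later extensions of the thread do not affect $t_j$. Defender wins if both of the following hold.
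\begin{itemize}
\item[(a)] Every thread that is lengthened infinitely often gets frozen.
\item[(b)] There is no chain from $A$ to $B$ whose steps are $t_j$-steps for pairwise distinct $j$.
\end{itemize}

To illustrate the rules, here is how Challenger wins on the metric fan \cite[Sect.~3]{Pe}, when $A$ is the base point and $B$ is the set of endpoints. He runs a thread into the base point until it is frozen. The recorded set contains the segment $[0,1/k]$ of every leg, for some $k$. He has $k$ more threads frozen, and picks a leg on which the resulting neighbourhoods of $e$ impose no restriction. Finally he runs threads into the $k$ outermost marked points of that leg.

\begin{proof}[Proof of Theorem \ref{t:game}]
Let $F$ be $\pi$-uniform, equal to $0$ on $A$ and to $1$ on $B$. Defender freezes the $j$-th thread as soon as it reaches a state $t$ such that $F$ changes by less than $2^{-j}$ on every $t$-step. Continuity and $\pi$-uniformity of $F$ give (a), and summing along a chain gives (b).

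Conversely, fix a winning strategy for Defender, and consider only plays in which he follows it. The moment at which he freezes one thread may depend on all the others. We remove this dependence by compactness.

Let $(j_r,B_r)_{r\geq 1}$ list all pairs consisting of a thread number and a member of $\mathcal B$, each pair infinitely often. Call a play {\em punctual} if in every round $r$ Challenger either passes or appends $B_r$ to the thread number $j_r$. Punctual plays form a finitely branching tree. Given $j$ and a thread $(U_i)$, put $r_0=0$ and let $r_i$ be the first round after $r_{i-1}$ with $(j_{r_i},B_{r_i})=(j,U_i)$. Call a finite thread $(U_1,\ldots,U_n)$ {\em $j$-safe} if the following holds: in every punctual play of length $r_n$ in which the $j$-th thread is lengthened exactly in the rounds $r_1,\ldots,r_n$, this thread gets frozen.

Every infinite thread has a $j$-safe initial segment. Otherwise K\H{o}nig's lemma gives an infinite punctual play in which the $j$-th thread is lengthened in all the rounds $r_i$ and is never frozen, contrary to (a). Consequently the set
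\[E_j=\{(x,y)\in X^2\colon (x,y)\mbox{ is a $t$-step for some $j$-safe }t\}\]
is wide.

Suppose a chain from $A$ to $B$ has its steps in sets $E_j$ with distinct indices. For each index $j$ that occurs, choose a $j$-safe thread $s_j$ accounting for that step. Different thread numbers use different rounds. So there is a punctual play in which Challenger builds all the $s_j$ on schedule and otherwise passes. In this play Defender records an initial segment of each $s_j$, and the chain violates (b). Hence no such chain exists, and Lemma \ref{l:chain} applies.
\end{proof}

\subsection{}
We deduce the first assertions of Theorems \ref{t:main} and \ref{t:smirnov}.

Let $A$ and $B$ be open. Given finitely many threads in a given order, consider the points reachable from $A$ by the corresponding steps. Since $X$ is invariant, they form the trace on $X$ of an open set, computed recursively. A step of the thread $(U_1,\ldots,U_n)$ replaces an open set $O$ by $V_nO\cup U_n$ if $X$ meets $O\cap U_n$, and by $V_nO$ otherwise. Therefore a failure of (b) at a given finite position is a Borel condition on $X$. So is the legality of a position.

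Challenger wins a play if and only if his moves are legal and either (b) fails at a finite stage, or some thread is infinite and never frozen. This is a countable union of $G_\delta$ conditions on the play. Thus $\Gamma(A,B)$ has a code which is a Borel function of $X$.

Now add an opening. Challenger names a number $k$ and builds an auxiliary thread $U_1,U_2,\ldots$, one set per round. Defender loses unless he interrupts at some stage $n\geq k$. The players then go on to $\Gamma(U_n,Z\setminus\overline{U_k})$. This game also has a code depending on $X$ in a Borel way.

\begin{lemma}
The space $X$ is compactifiable if and only if Defender has a winning strategy in the game with this opening.
\end{lemma}

\begin{proof}
Let $X$ be compactifiable. If never interrupted, the auxiliary thread shrinks to some $x\in X\cap U_k$. A neighbourhood of $x$ is separated from $X\setminus U_k$. So Defender can wait until $U_n$ is separated from $Z\setminus\overline{U_k}$, and then use Theorem \ref{t:game}.

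Conversely, let $O$ be a neighbourhood of $x\in X$. Challenger can use a thread shrinking to $x$ and a number $k$ with $X\cap\overline{U_k}\subseteq O$. A winning strategy interrupts at some $n$. By Theorem \ref{t:game}, the set $U_n\ni x$ is separated from $X\setminus O$.
\end{proof}

Similarly, $\alpha_G(X)$ has more than one point if and only if there are two separated members of $\mathcal B$, both meeting $X$. In the opening for this property, Defender names such a pair.

\section{A tower of free orbits}

Assume from now on that $G$ is not locally compact. In this section we construct the space $Z$ of Theorem \ref{t:main}.

\subsection{}
As in \cite{MS}, what matters about $G$ is that no neighbourhood of $e$ is precompact. We need this in the following two-sided form.

\begin{lemma}\label{l:group}
For every $n$ there are a neighbourhood $W_n$ of $e$ and an infinite set $D_n\subseteq V_n$ such that $g^{-1}h\notin W_n$ and $gh^{-1}\notin W_n$ for all distinct $g,h\in D_n$.
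\end{lemma}

\begin{proof}
Take a symmetric neighbourhood $V$ of $e$ with $V^2\subseteq V_n$. If $V$ were precompact in one of the one-sided uniformities, it would be so in both. Its closure would then be compact, because $G$ is complete in the two-sided uniformity. Hence there are elements $a_1,a_2,\ldots\in V$ and a symmetric neighbourhood $W$ of $e$ such that $a_ia_k^{-1}\notin W^2$ for $i\neq k$.

We claim that $V_n\not\subseteq SW\cup WS$ for every finite $S\subseteq G$. Otherwise Ramsey's theorem gives $s\in S$ and $i<k<l$ such that $a_ia_k^{-1}$, $a_ia_l^{-1}$, $a_ka_l^{-1}$ lie all in $sW$ or all in $Ws$. In the first case $a_ka_l^{-1}=(a_ia_k^{-1})^{-1}(a_ia_l^{-1})\in W^2$. In the second case $a_ia_k^{-1}=(a_ia_l^{-1})(a_ka_l^{-1})^{-1}\in W^2$. Both are impossible.

Put $W_n=W$, and choose the elements of $D_n$ one by one outside $SW\cup WS$, where $S$ is the set of earlier choices.
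\end{proof}

\subsection{}
Let $\Sigma$ and $C$ be two copies of the Cantor space, with a compatible metric on $\Sigma$. A {\em node} is a finite sequence
\[t=\big(m,n,j;\ (T_i,R_i,Q_i)_{i=1}^k\big),\qquad m\in\Z,\quad n,j,k\geq 1.\]
Here $T_1\supseteq\cdots\supseteq T_k$ are non-empty clopen subsets of $\Sigma$ with $\operatorname{diam}T_i\leq 2^{-i}$, and
\[R_1\subseteq\cdots\subseteq R_k\subseteq Q_k\subseteq\cdots\subseteq Q_1\]
are clopen subsets of $C$. We call $m$ the {\em floor} and $n=n(t)$ the {\em level} of $t$, and write $T(t),R(t),Q(t)$ for $T_k,R_k,Q_k$. Ordered by extension, the nodes form a countable forest. A {\em branch} is an infinite sequence of the same kind.

A {\em link} is an ordered pair of nodes $\ell=(s,t)$ of one of three types:
\begin{enumerate}
\item $s=t$;
\item $s\neq t$ are on the same floor, $Q(s)=R(t)$, and $T(s)\cap T(t)\neq\emptyset$;
\item $t$ is one floor above $s$, $Q(s)=C$, and $R(t)=\emptyset$.
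\end{enumerate}
The level of $\ell$ is $\min\{n(s),n(t)\}$. To every link we assign two new points, its {\em ends}: $\ell^-$, located at $s$, and $\ell^+$, located at $t$.

Let $M$ consist of all branches and all ends. For a node $t$, let $N(t)\subseteq M$ consist of the branches through $t$ and the ends located at $t$ or at extensions of $t$. Topologize $M$ by declaring the ends isolated and taking the sets $N(t)$ as basic neighbourhoods of branches. Each $N(t)$ is clopen. The space $M$ is Polish, since it is the space of infinite paths in the countable forest obtained by attaching an infinite ray for every end.

\subsection{}
To the links $\ell$ of level $n$ assign pairwise distinct elements $g_\ell\in D_n$. Let $Z_0$ be the quotient of $G\times M$ under the identifications
\[(h,\ell^+)\sim(hg_\ell,\ell^-),\qquad h\in G,\]
and let $q$ be the quotient map. For an end $p$, write $\bar p$ for the other end of the same link, and put $\gamma_{\ell^\pm}=g_\ell^{\pm 1}$. The identifications then read $(h,p)\sim(h\gamma_p,\bar p)$.

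Since the ends are isolated, $q$ is open. It follows that $Z_0$ is second countable, and that left translation in the first coordinate induces a continuous action of $G$ on $Z_0$. Points of $Z_0$ are closed, because the equivalence classes are finite.

\begin{lemma}\label{l:bump}
For every $x\in Z_0$ and every neighbourhood $O$ of $x$, there is a $\pi$-uniform function on $Z_0$ which is non-zero at $x$ and vanishes outside $O$.
\end{lemma}

\begin{proof}
Let $x=q(h_0,u_0)$. Choose a symmetric open $U\ni e$ and a clopen $N\ni u_0$ with $q(h_0U\times N)\subseteq O$. We may assume that $N\subseteq N(t)$ for some node $t$, so that all ends in $N$ belong to links of level at most $n=n(t)$. Shrink $U$ so that $U^4\subseteq W_1\cap\cdots\cap W_n$.

Using a right-invariant metric, take a function $\chi\colon G\to[0,1]$ which is $\pi$-uniform for the left action, equals $1$ at $h_0$, and vanishes outside $h_0U$. Put $\varphi(h,u)=\chi(h)1_N(u)$. Define $\bar\varphi(h,p)=\varphi(h\gamma_p,\bar p)$ for ends $p$, and $\bar\varphi(h,y)=0$ for branches $y$.

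We check that $\bar\varphi$ vanishes near every point $(h_1,y)$, where $y$ is a branch. Let $h$ range over the neighbourhood of $h_1$ given by $h^{-1}h_0\in h_1^{-1}h_0U$. If $\bar\varphi(h,p)\neq 0$ for such an $h$, then the link of $p$ has level at most $n$, and
\[\gamma_p\in h^{-1}h_0U\subseteq h_1^{-1}h_0U^2.\]
Any two such ends satisfy $\gamma_p^{-1}\gamma_{p'}\in U^4$. By Lemma \ref{l:group}, there is at most one of them for each level and each sign. A neighbourhood of $y$ avoids these finitely many ends.

Thus $\varphi+\bar\varphi$ is continuous. It respects the identifications. Left translation by $v$ changes it by at most $2\sup_h\abs{\chi(vh)-\chi(h)}$. The function it induces on $Z_0$ is as required.
\end{proof}

In particular $Z_0$ is regular, hence metrizable. A separable metrizable space which is an open continuous image of a Polish space is Polish \cite[8.19]{Ke}. So $Z_0$ is Polish.

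\subsection{}
Add two fixed points, a top $a$ and a bottom $b$, and put $Z=Z_0\cup\{a,b\}$. Let $M^{\geq m}$ and $M^{\leq m}$ be the parts of $M$ on the indicated floors. Declare $Z_0$ open, and take the invariant sets
\[Z^{\geq m}=\{a\}\cup q(G\times M^{\geq m}),\qquad Z^{\leq m}=\{b\}\cup q(G\times M^{\leq m})\]
as basic neighbourhoods of $a$ and $b$. The action on $Z$ is continuous.

A link changes the floor by at most one. So $Z^{\geq m+1}$ misses the open set $Z^{\leq m-1}$, and its closure is contained in $Z^{\geq m}$. This gives regularity at $a$, and similarly at $b$. For small $O$, the functions of Lemma \ref{l:bump} vanish near $a$ and $b$, and extend by zero to $\pi$-uniform functions on $Z$. Hence $Z$ is regular and second countable, so metrizable. Being the union of a Polish subspace and two points, it is Polish.

\section{Encoding a game in the tower}

We now associate to each code $z$ a space $X_z\in\mathcal F_G(Z)$ which is compactifiable exactly when $z\in\Win$.

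\subsection{}
First replace the game by an equivalent one in which the players alternate bits. A number $n$ is spelled as $n$ zeros followed by a one, the opponent's bits in the meantime being ignored. A player who never finishes spelling a number loses. The plays that Defender loses for this reason form an $F_\sigma$ set, and the plays in which every number is finished form a $G_\delta$ set. So Challenger's winning set is still a countable union of $G_\delta$ sets, with a description that is Borel in $z$.

Identify $\Sigma$ with the space of Challenger's strategies in the new game, and $C$ with the space of sequences of Defender's bits. The play determined by $(\tau,c)\in\Sigma\times C$ depends continuously on this pair. Hence there are open sets $O_{j,k}\subseteq\Sigma\times C$ such that Challenger wins the play if and only if
\[(\tau,c)\in\bigcup_j\bigcap_k O_{j,k}.\]
By compactness, the inclusion of a given clopen set in $O_{j,k}$ is a Borel condition on $z$.

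Call a node or a branch $(m,n,j;(T_i,R_i,Q_i)_i)$ {\em legal} if
\begin{equation}\label{e:legal}
T_i\times(Q_i\setminus R_i)\subseteq O_{j,i}\quad\mbox{for all }i.
\end{equation}
A link is legal if both its nodes are. Let $M_z$ consist of the legal branches and the ends of legal links, and put
\[X_z=q(G\times M_z)\cup\{a,b\}.\]

\begin{lemma}\label{l:borel}
The assignment $z\mapsto X_z$ is a Borel map into $\mathcal F_G(Z)$.
\end{lemma}

\begin{proof}
An illegal branch passes through an illegal node $t$, and then $N(t)$ misses $M_z$. So $M_z$ is closed. The set $G\times M_z$ is saturated, hence $X_z$ is closed, and it is clearly invariant.

Thanks to the links of type (1), the ends of legal links are dense in $M_z$. Therefore $X_z$ meets an open set $O$ if and only if $O$ contains $a$ or $b$, or $O$ meets $q(G\times\{\ell^-\})$ for some legal link $\ell$. This is a Borel condition on $z$.
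\end{proof}

\subsection{}
A strategy for Defender cuts the tower between the floors.

\begin{lemma}\label{l:defender}
If $z\in\Win$, then both $a$ and $b$ have neighbourhood bases in $X_z$ consisting of invariant clopen sets, and $X_z$ is compactifiable.
\end{lemma}

\begin{proof}
Let $c(\tau)\in C$ be the sequence of bits that a fixed winning strategy of Defender produces against $\tau$. The map $c\colon\Sigma\to C$ is continuous, and its graph misses $\bigcap_kO_{j,k}$ for every $j$.

We define the {\em height} of a legal link $\ell=(s,t)$, where $s$ is on floor $m$. If $\ell$ has type (3), its height is $m+1$. Otherwise choose $\tau\in T(s)\cap T(t)$, and let the height be $m+1_{Q(s)}(c(\tau))$. Give both ends of $\ell$ this height. In all cases, an end located at a node $t$ on floor $m$ has height
\begin{equation}\label{e:height}
m+1_S(c(\tau))\quad\mbox{for some }\tau\in T(t)\mbox{ and }S\in\{R(t),Q(t)\}.
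\end{equation}

Let $y=(m,n,j;(T_i,R_i,Q_i)_i)$ be a legal branch, and let $\tau_0$ be the common point of the $T_i$. For some $i$ we have $(\tau_0,c(\tau_0))\notin O_{j,i}$. By \eqref{e:legal}, the point $c(\tau_0)$ lies in one of the clopen sets $R_i$ and $C\setminus Q_i$. For some $k\geq i$, all of $c(T_k)$ lies in that same set. Let $t_k$ be the $k$-th node of $y$. For the ends in $N(t_k)\cap M_z$, formula \eqref{e:height} involves only $\tau\in T_k$ and $R_i\subseteq S\subseteq Q_i$. So all these ends have the same height.

The ends being dense, height extends to a locally constant function on $M_z$. It induces an invariant continuous function $\eta\colon X_z\setminus\{a,b\}\to\Z$, which takes only the values $m$ and $m+1$ on floor $m$. The sets $\{a\}\cup\{\eta\geq m\}$ and their complements are the required bases. Their indicator functions are $\pi$-uniform. At all other points Lemma \ref{l:bump} applies.
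\end{proof}

\subsection{}
A strategy for Challenger lets us climb the tower at an arbitrarily small price.

\begin{lemma}\label{l:challenger}
If $z\notin\Win$, then $F(a)=F(b)$ for every $\pi$-uniform function $F$ on $X_z$.
\end{lemma}

\begin{proof}
By Davis's theorem, Challenger has a winning strategy $\tau$. Thus $C$ is the union of the $G_\delta$ sets
\[P_j=\{c\in C\colon(\tau,c)\in O_{j,k}\mbox{ for all }k\}.\]

Put $f(u)=F(q(e,u))$ for $u\in M_z$, and
\[\omega(n)=\sup\{\abs{F(vx)-F(x)}\colon v\in V_n,\ x\in X_z\}.\]
Then $f$ is continuous and $\omega(n)\to 0$. Define the {\em price} of a legal node $t$ as
\[w(t)=\operatorname{osc}\big(f,N(t)\cap M_z\big)+2\omega(n(t)).\]
For a legal link $\ell=(s,t)$ we have $q(e,\ell^+)=g_\ell\,q(e,\ell^-)$, and therefore $\abs{f(\ell^+)-f(\ell^-)}\leq\omega(n(s))+\omega(n(t))$. Suppose $t_1,\ldots,t_r$ are legal nodes such that each $(t_i,t_{i+1})$ is a link. If $p,p'\in M_z$ are ends located at $t_1$ and $t_r$, it follows that
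\begin{equation}\label{e:price}
\abs{f(p)-f(p')}\leq w(t_1)+\cdots+w(t_r).
\end{equation}

Fix a floor $m$. For clopen $R,R'\subseteq C$, a {\em path} from $R$ to $R'$ is a sequence of legal nodes $t_1,\ldots,t_r$ on this floor such that
\[\tau\in T(t_i),\qquad R(t_1)=R,\qquad Q(t_i)=R(t_{i+1}),\qquad Q(t_r)=R'.\]
We allow the empty path if $R=R'$. Consecutive nodes of a path form links. The price of a path is the sum of the prices of its nodes. We will find arbitrarily cheap paths from $\emptyset$ to $C$.

\smallskip
{\em Claim 1. Let $R_1\subseteq R_2\subseteq\cdots\subseteq Q_2\subseteq Q_1$ be clopen sets such that $\bigcap_i(Q_i\setminus R_i)\subseteq P_j$. For every $\e>0$ there are an $i$ and a path from $R_i$ to $Q_i$ of price less than $\e$.}

The sets $Q_i\setminus R_i$ are compact and decreasing. After passing to a subsequence, we may assume that $\{\tau\}\times(Q_i\setminus R_i)\subseteq O_{j,i}$ for all $i$. By compactness again, there are decreasing clopen sets $T_i\ni\tau$ of diameter at most $2^{-i}$ satisfying \eqref{e:legal}. Choose $n$ with $2\omega(n)<\e$. We obtain a legal branch of level $n$. Since $f$ is continuous at this branch, its sufficiently long nodes have price less than $\e$. Any one of them is the required path.

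\smallskip
Call a compact set $K\subseteq C$ {\em removable} if, for all clopen sets $R$ and $U\supseteq K$ and every $\e>0$, there is a path of price less than $\e$ from $R$ to some $R'$ with
\[R\cup K\subseteq R'\subseteq R\cup U.\]
The empty set is removable.

\smallskip
{\em Claim 2. Let $K\subseteq C$ be compact and $j\geq 1$. If every compact subset of $K\setminus P_j$ is removable, then so is $K$.}

Let $R$, $U$ and $\e$ be given. Write the $F_\sigma$ set $K\setminus P_j$ as a union of compact sets $L_1,L_2,\ldots$. Choose clopen sets $U\supseteq U_1\supseteq U_2\supseteq\cdots$ with intersection $K$. Starting from $R_0=R$, choose successively paths of price less than $2^{-i-1}\e$ from $R_{i-1}$ to sets $R_i$ with
\[R_{i-1}\cup L_i\subseteq R_i\subseteq R_{i-1}\cup U_i.\]
Put $Q_i=R_i\cup U_i$. Then $Q_{i+1}\subseteq R_i\cup U_{i+1}\subseteq Q_i$, and
\[\bigcap_i(Q_i\setminus R_i)\subseteq K\setminus\bigcup_iL_i\subseteq P_j.\]
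By Claim 1, for some $i$ there is a path from $R_i$ to $Q_i$ of price less than $\e/2$. Preceding it by the first $i$ paths, we get a path from $R$ to $Q_i$ of price less than $\e$. Since $R\cup K\subseteq Q_i\subseteq R\cup U$, the claim follows.

\smallskip
Suppose $C$ is not removable. Claim 2 then gives non-removable compact sets $C\supseteq K_1\supseteq K_2\supseteq\cdots$ with $K_j\cap P_j=\emptyset$. They are non-empty, so they have a common point, which lies in no $P_j$. This contradiction shows that $C$ is removable.

Given $\e>0$, we can therefore choose on each floor $m$ a path from $\emptyset$ to $C$ of price less than $2^{-\abs m}\e$. The last node of each path and the first node of the next form a link of type (3). By \eqref{e:price}, for every $m\geq1$ there are ends $p_m,p'_m\in M_z$ on the floors $-m$ and $m$ with $\abs{f(p_m)-f(p'_m)}\leq 3\e$. As $m\to\infty$, we have $q(e,p_m)\to b$ and $q(e,p'_m)\to a$. Hence $\abs{F(a)-F(b)}\leq 3\e$.
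\end{proof}

Lemmas \ref{l:borel}, \ref{l:defender} and \ref{l:challenger} complete the proof of Theorem \ref{t:main}.

\section{Collapsing the whole space}

\subsection{}
Pestov \cite{Pe} passes from one inseparable pair of points to a trivial compactification by attaching copies of the pair everywhere, each with its own copy of the group. We follow this idea, but use an infinite smash product in order to keep the space complete.

Fix a bounded complete metric $d$ on $Z$. The sequences in $Z$ converging to $a$ form a Polish space under the supremum metric $d_\infty$. Put $\delta(x)=\inf_id(x_i,b)$. This is the distance from $x$ to the closed set of sequences having a term equal to $b$. Collapse that set to a point $\ast$, using the metric
\[d^\ast(x,y)=\min\{d_\infty(x,y),\ \delta(x)+\delta(y)\},\qquad d^\ast(x,\ast)=\delta(x).\]
The resulting space $Z^\ast$ is separable. It is also complete. Indeed, along a Cauchy sequence either $\delta$ tends to zero and the limit is $\ast$, or $\delta$ has a positive limit and the sequence is Cauchy for $d_\infty$.

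The group $H=G^{\N}$ acts on $Z^\ast$ coordinatewise. The action is well defined and continuous because $a$ and $b$ have bases of invariant neighbourhoods. Near a point $x\neq\ast$, all coordinates beyond a certain one stay in a small invariant neighbourhood of $a$, so only finitely many need to be controlled. At $\ast$, the invariant sets $\{\ast\}\cup\{x\colon x_i\in Z^{\leq m}\mbox{ for some }i\}$ form a base.

Let $X_z^\ast\in\mathcal F_H(Z^\ast)$ consist of $\ast$ and the sequences with all terms in $X_z\setminus\{b\}$. The sequences with finitely many terms in the orbits of legal links, and all other terms equal to $a$, are dense in $X_z^\ast\setminus\{\ast\}$. As in Lemma \ref{l:borel}, it follows that $z\mapsto X_z^\ast$ is Borel.

\subsection{}
The next lemma completes the proof of Theorem \ref{t:smirnov}.

\begin{lemma}\label{l:smash}
If $z\in\Win$, the $H$-space $X_z^\ast$ is compactifiable. If $z\notin\Win$, then $\alpha_H(X_z^\ast)$ is a singleton.
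\end{lemma}

\begin{proof}
Let $z\in\Win$. For an invariant clopen neighbourhood $D$ of $a$ in $X_z$ with $b\notin D$, and for $k\geq 0$, put
\[\theta_{D,k}(y)=\prod_{i>k}1_D(y_i).\]
This function is invariant. It is locally constant on $X_z^\ast\setminus\{\ast\}$: the set $X_z\setminus D$ is open, and a compact subset of $D$ is at a positive distance from it.

By Lemma \ref{l:defender}, the set $X_z\setminus D$ can be an arbitrarily small neighbourhood of $b$. So the functions $\theta_{D,0}$, extended by zero at $\ast$, separate $\ast$ from the complements of its neighbourhoods.

Now let $x\neq\ast$ and $0<\e<\delta(x)/2$. Choose $D$ of diameter less than $\e$, and $k$ such that $x_i\in D$ for $i>k$. For $i\leq k$, take a $\pi$-uniform function $F_i$ on $X_z$ which equals $1$ at $x_i$ and vanishes outside the $\e$-ball around $x_i$. The function
\[y\mapsto F_1(y_1)\cdots F_k(y_k)\,\theta_{D,k}(y)\]
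equals $1$ at $x$ and vanishes outside the closed $\e$-ball around $x$, in particular near $\ast$. Extended by zero at $\ast$, it is $\pi$-uniform for $H$. So $X_z^\ast$ is compactifiable.

Let $z\notin\Win$, and let $F$ be $\pi$-uniform on $X_z^\ast$. Given $x_1,\ldots,x_k\in X_z\setminus\{b\}$, consider the function
\[u\mapsto F(x_1,\ldots,x_k,u,a,a,\ldots)\]
on $X_z$, whose value at $b$ is $F(\ast)$. It is $\pi$-uniform, as one sees by using the $(k+1)$-st factor of $H$. Lemma \ref{l:challenger} gives $F(x_1,\ldots,x_k,a,a,\ldots)=F(\ast)$. Such sequences are dense in $X_z^\ast\setminus\{\ast\}$, so $F$ is constant.
\end{proof}

\section{Concluding remarks}

\subsection{}
Lemma \ref{l:smash} shows that even the two extreme behaviours are hard to tell apart. Suppose a set $S\subseteq\mathcal F_H(Z^\ast)$ contains every compactifiable space with more than one point, and no space whose universal compactification is a singleton. Then $\Win$ is a Borel preimage of $S$. In particular, $S$ is neither analytic nor coanalytic.

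\subsection{}
The proof of Theorem \ref{t:game} uses only that $G$ is first countable. Completeness of $X$ is needed in just one direction, to ensure that an infinite thread has a limit at which a given function is continuous.

\subsection{}
The spaces $X_z$ cannot be replaced by countable ones, such as the space in \cite{Pe}. For a countable metrizable $G$-space, the existence of a sequence of $\pi$-uniform functions generating the topology is an analytic condition.

\subsection{}
Theorem \ref{t:main} covers every Polish group, whereas we have proved completeness in Theorem \ref{t:smirnov} only for infinite powers. The proof of Lemma \ref{l:smash} moves one coordinate while keeping the others fixed, so it does not apply to the diagonal action of $G$.

\end{document}
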